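\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\form}[1]{{\langle #1 \rangle}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}

\numberwithin{equation}{section}
\begin{document}

\title[Descent of bilinear forms in characteristic 2]{Descent of Bilinear Forms over Function Fields of Quadrics in Characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We solve Kahn's descent problem for symmetric bilinear forms over fields of characteristic 2. Let $\fc$ be an anisotropic bilinear form over the function field of an anisotropic quadratic form $q$, and suppose that the Witt class of $\fc$ comes from the base field. We show that $\fc$ itself comes from the base field as soon as $\dim q > \frac{8}{3}\dim \fc$, and that the constant $\frac{8}{3}$ cannot be lowered. Kahn's condition $\dim q > 2 \dim \fc$ is sufficient unless $q$ is a quasi-Pfister neighbour, and for every quasi-Pfister neighbour we find the exact bound. The proof translates the problem into one about Lagrangian subspaces and uses the linear version of Kneser's addition theorem. \end{abstract}

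\maketitle

\section{Introduction}

Many questions in the algebraic theory of quadratic forms come down to understanding the anisotropic part of a form after scalar extension to the function field $F(q)$ of a quadric. The Witt class of this anisotropic part is defined over the base field $F$, but the form itself usually is not. B. Kahn proposed that this difficulty disappears when the anisotropic part is small in comparison with the quadric:

\begin{conjecture}[\cite{Kahn}] \label{kahn} Let $q$ be an anisotropic quadratic form over a field $F$ of characteristic different from 2, and let $\varphi$ be an anisotropic form over $F(q)$ whose Witt class lies in the image of $W(F) \rightarrow W(F(q))$. If $\dim q > 2 \dim \varphi$, then $\varphi$ is defined over $F$. \end{conjecture}

Kahn proved this for $\dim \varphi \leq 5$, and further cases were obtained by A. Laghribi \cite{Laghribi1} and by O. Izhboldin and A. Vishik \cite{IzhboldinVishik}. In characteristic 2, quadratic forms and symmetric bilinear forms have different Witt groups, so the problem splits into two. Here D. Barry, A. Chapman and A. Laghribi have studied the related descent problem for biquaternion algebras \cite{BCL}, and A. Laghribi and D. Mukhija have studied the descent of quadratic and bilinear forms of dimension at most 4 \cite{LaghribiMukhija}. For bilinear forms, the kernel of $W(F) \rightarrow W(F(q))$ was determined by Laghribi \cite{Laghribi2}. To our knowledge, no descent theorem valid for bilinear forms of arbitrary dimension has been available.

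The purpose of this article is to settle the bilinear problem in all dimensions. The answer involves one special class of quadrics. If $q = a_0y_0^2 + \cdots + a_dy_d^2$ is an anisotropic totally singular form, then the field generated over $F^2$ by the ratios $a_i/a_j$ has degree $2^n$ over $F^2$ for some $n$. This degree is the \emph{norm degree} of $q$, and it is at least $\dim q$. The form $q$ is a \emph{quasi-Pfister neighbour} if $\dim q > 2^{n-1}$ (see \cite{HoffmannLaghribi}, \S 8). Our main result is the following:

\begin{theorem} \label{main} Let $q$ be an anisotropic quadratic form of dimension $\geq 2$ over a field $F$ of characteristic 2. Consider anisotropic bilinear forms $\fc$ over $F(q)$ whose Witt classes lie in the image of $W(F) \rightarrow W(F(q))$.
\begin{enumerate}
\item[$\mathrm{(1)}$] If $q$ is not a quasi-Pfister neighbour and $\dim q > 2 \dim \fc$, then $\fc$ is defined over $F$.
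\item[$\mathrm{(2)}$] If $q$ is a quasi-Pfister neighbour of norm degree $2^n$ and $\dim \fc < 3 \cdot 2^{n-3}$, then $\fc$ is defined over $F$.
\item[$\mathrm{(3)}$] For every quasi-Pfister neighbour $q$ of norm degree $2^n \geq 8$, there is such a form $\fc$ of dimension $3 \cdot 2^{n-3}$ which is not defined over $F$.
\end{enumerate} \end{theorem}

Thus the bilinear analogue of Conjecture \ref{kahn} fails for $q$ if and only if $q$ is a quasi-Pfister neighbour of norm degree $2^n \geq 8$ and dimension greater than $3 \cdot 2^{n-2}$. Since the dimension never exceeds the norm degree, and equals it for quasi-Pfister forms, we also obtain the best bound which is uniform in $q$:

\begin{corollary} \label{uniform} In the situation of Theorem \ref{main}, $\fc$ is defined over $F$ whenever $\dim q > \frac{8}{3} \dim \fc$. This can fail when $\dim q = \frac{8}{3} \dim \fc$, in arbitrarily large dimensions. \end{corollary}

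For most totally singular forms $q$ the method gives more than Kahn's bound. When the norm degree is as large as possible, descent holds for $\dim \fc \leq \dim q - 3$, and this is again optimal (Proposition \ref{generic}). We do not treat the descent of quadratic forms, nor the variant of the problem in which the Witt class of $\fc$ is only assumed to be unramified.

In \S 2 we recall J. Milnor's description of Witt classes as symmetric tensors, in which the dimension of the anisotropic part becomes a rank. In \S 3 we study the span of the coefficients of $q$ over the function field, using an argument which recovers a divisibility theorem of S. Scully together with the linear Kneser theorem. Section 4 contains two statements of linear algebra. These are applied in \S 5 to the first and second order terms of a Taylor expansion along the quadric, and this yields parts (1) and (2) of Theorem \ref{main}. The examples are given in \S 6.\\

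From now on, $F$ is a field of characteristic 2, and $F^{1/2}$ is the field of square roots of its elements. Bilinear forms are finite dimensional, symmetric and nondegenerate, and $\form{a_1,\ldots,a_r}$ is the diagonal bilinear form with the given entries. The anisotropic part of $\fb$ is written $\fb_{an}$. A form over an extension $K$ of $F$ is \emph{defined over $F$} if it is isometric to $\fb_K$ for some form $\fb$ over $F$. If $A$ and $B$ are subspaces of a field extension, then $AB$ denotes the span of the products $ab$. General facts about forms can be found in \cite{EKM}.

\section{Bilinear forms and symmetric tensors}

The material of this section is due to Milnor \cite{Milnor} (see also \cite{Kato}). We give the proofs in the form which we will need.

Let $L$ be an $F$-vector space and let $t \in L \otimes_F L$ be a symmetric tensor. The \emph{support} of $t$ is the smallest subspace $V \subset L$ with $t \in V \otimes V$, and the \emph{rank} of $t$ is the dimension of $V$. We will often regard $t$ as a linear map $L^* \rightarrow L$, whose image is then $V$. The induced map $V^* \rightarrow V$ is bijective, and its inverse is a bilinear form on $V$ which we call the form \emph{dual} to $t$.

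Now let $\fb$ be a bilinear form on an $F$-vector space $V$. The map
\begin{equation*} s \colon V \rightarrow F^{1/2}, \qquad v \mapsto \sqrt{\fb(v,v)}, \end{equation*}
is $F$-linear, and it is injective precisely when $\fb$ is anisotropic. The inverse of the Gram matrix of $\fb$ defines a tensor $\fb^{-1} \in V \otimes V$, and we put
\begin{equation*} t(\fb) = (s \otimes s)(\fb^{-1}) \in F^{1/2} \otimes_F F^{1/2}. \end{equation*}
For any extension $K/F$, the image of $t(\fb)$ in $K^{1/2} \otimes_K K^{1/2}$ is $t(\fb_K)$.

\begin{proposition}[\cite{Milnor}] \label{milnor} The tensor $t(\fb)$ is additive in $\fb$ and depends only on its Witt class. The form dual to $t(\fb)$ is isometric to $\fb_{an}$. In particular, the rank of $t(\fb)$ is $\dim \fb_{an}$.
\begin{proof} Additivity is clear. Every form is an orthogonal sum of its anisotropic part and of metabolic planes. A metabolic plane has a basis $e_1,e_2$ with $\fb(e_2,e_2) = 0$. Then $s(e_2) = 0$ and the coefficient of $e_1 \otimes e_1$ in $\fb^{-1}$ is zero, so the tensor of the plane vanishes. If $\fb$ is anisotropic, then $s$ identifies $V$ with the support of $t(\fb)$, and $\fb$ with the dual form. \end{proof} \end{proposition}

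In particular, Witt equivalent anisotropic forms are isometric. The next lemma allows us to work with arbitrary symmetric tensors, without checking that they come from bilinear forms.

\begin{lemma} \label{criterion} Let $\fc$ be an anisotropic bilinear form of dimension $m$ over an extension $K$ of $F$. If $t(\fc)$ is the image of a symmetric tensor $t' \in F^{1/2} \otimes_F F^{1/2}$ of rank $\leq m$, then $\fc$ is defined over $F$.
\begin{proof} Let $V$ be the support of $t'$. The image of $V \otimes_F K \rightarrow K^{1/2}$ contains the support of $t(\fc)$, which has dimension $m$. Hence this map is an isomorphism onto that support. It follows that $\fc$ is obtained by scalar extension from the form dual to $t'$. \end{proof} \end{lemma}

\begin{remark} \label{separable} If $K/F$ is separably generated, then $K$ and $F^{1/2}$ are linearly disjoint over $F$, so anisotropic bilinear forms remain anisotropic over $K$. This applies to $K = F(q)$ when $q$ is not totally singular. For such $q$, descent therefore holds without any restriction on dimensions. \end{remark}

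\section{The function field of a totally singular quadric}

In the rest of the article we fix an anisotropic totally singular form
\begin{equation*} q = a_0y_0^2 + \cdots + a_dy_d^2, \qquad a_0 = 1, \end{equation*}
of dimension $D = d+1 \geq 2$. The elements $\alpha_i = \sqrt{a_i}$ are linearly independent over $F$. Put $N = F(\alpha_1,\ldots,\alpha_d)$, so that $[N:F] = 2^n$ is the norm degree of $q$.

It is convenient to work with the fraction field $K$ of $F[y_0,\ldots,y_d]/(q)$. This is a purely transcendental extension of $F(q)$. By Proposition \ref{milnor} and Remark \ref{separable}, two anisotropic forms over $F(q)$ remain anisotropic over $K$, and are isometric if they become so over $K$. We may therefore replace $F(q)$ by $K$ in all our statements.

The field $K$ is a quadratic extension of the rational function field $K' = F(y_1,\ldots,y_d)$, generated by $y_0$. All partial derivatives of $q$ vanish, so the derivations $\partial_i = \partial/\partial y_i$ $(0 \leq i \leq d)$ act on $K$, and hence on $V_K = V \otimes_F K$ for every $F$-vector space $V$. They preserve $K'$, and $\partial_0$ is zero on $K'$. In the ring $R = N \otimes_F K$, consider the element
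\begin{equation*} x = \alpha_0y_0 + \cdots + \alpha_dy_d. \end{equation*}
It satisfies
\begin{equation*} x^2 = 0 \qquad \text{and} \qquad \partial_i x = \alpha_i. \end{equation*}
The subring $N' = N \otimes_F K'$ is a field, and $R = N' \oplus N'x$. Thus $M = R/xR$ is a field, and reduction modulo $x$, which we denote by a bar, maps $N'$ isomorphically onto $M$. We have $[M:K] = 2^{n-1}$ and $M^2 \subset K$.

More generally, for an $N$-vector space $V$ we write $\overline{V} = V_K/xV_K$. Then $V_{K'} \rightarrow \overline{V}$ is bijective, and multiplication by $x$ induces an isomorphism $\overline{V} \simeq xV_K$.

Let $U \subset M$ be the $K$-span of $\overline{\alpha}_0,\ldots,\overline{\alpha}_d$. It contains $1$ and generates the field $M$ over $K$. For a nonzero $K$-subspace $A \subset M$, the stabiliser $H(A) = \lbrace h \in M \;|\; hA \subset A \rbrace$ is a subfield of $M$ containing $K$. Dimensions of subspaces of $M$ are taken over $K$ unless we indicate otherwise. The first part of the following lemma is a form of Scully's theorem on the divisibility of the anisotropic part of $q_K$ by a quasi-Pfister form \cite{Scully}.

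\begin{lemma} \label{stabiliser} With the above notation:
\begin{enumerate}
\item[$\mathrm{(1)}$] $\dim U < D \leq \dim U + \dim H(U)$.
\item[$\mathrm{(2)}$] $U = M$ if and only if $q$ is a quasi-Pfister neighbour.
\end{enumerate}
\begin{proof} Let $\Sigma \subset R$ be the $K$-span of the $\alpha_i$. It has dimension $D$, is stable under the $\partial_i$, and maps onto $U$ with kernel $\Sigma \cap xR$. This kernel contains $x$, so $\dim U < D$. If $xr \in \Sigma$, then $\partial_i(xr) = \alpha_ir + x\partial_ir$ lies in $\Sigma$ for all $i$, so that $\overline{r} \in H(U)$. Hence the kernel has dimension at most $\dim H(U)$, which proves (1).

If $U = M$, then (1) gives $D > 2^{n-1}$. Otherwise $U$ is a proper $H(U)$-subspace of $M$, and (1) gives $D \leq \dim M = 2^{n-1}$. \end{proof} \end{lemma}

\begin{definition} We let $\kappa(q)$ be the minimum of $\dim AU - \dim A$ over all nonzero $K$-subspaces $A \subset M$ with $AU \neq M$. If $U = M$ there are no such subspaces, and we put $\kappa(q) = \infty$. \end{definition}

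Taking $A = K$ shows that $\kappa(q) < \dim U$ when $U \neq M$. To bound $\kappa(q)$ from below we use the linear version of Kneser's theorem. It was proved for separable extensions in \cite{HLX}, and in general by C. Bachoc, O. Serra and G. Z\'{e}mor:

\begin{theorem}[\cite{BSZ}] \label{kneser} Let $M/H$ be a field extension, and let $S,T \subset M$ be nonzero finite dimensional $H$-subspaces. If $ST$ is not stable under multiplication by any intermediate field other than $H$, then $\dim_H ST \geq \dim_H S + \dim_H T - 1$. \end{theorem}

\begin{proposition} \label{kappa} We have $\kappa(q) \geq D/2$ and $\kappa(q) \geq n-1$.
\begin{proof} Let $A \neq 0$ be a subspace with $AU \neq M$. Put $H = H(AU)$, $[H:K] = 2^h$ and $r = \dim_H HU$. We have $(HA)(HU) = AU$, so Theorem \ref{kneser} gives
\begin{equation*} \dim AU - \dim A \geq (r-1)2^h. \end{equation*}
If $r \leq 2$, then $HU = H + H\theta$ for some $\theta \in M$. This is a field, because $\theta^2 \in K$, and it contains $U$. Then $HU = M$ and $AU = M$, contrary to assumption. So $r \geq 3$. As $H(U) \subset H$, Lemma \ref{stabiliser} now gives
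\begin{equation*} D \leq (r+1)2^h \leq 2(r-1)2^h, \end{equation*}
and the first inequality follows. For the second, $M$ is generated over $H$ by $r-1$ square roots, so that $n - 1 \leq h + (r-1) \leq (r-1)2^h$. \end{proof} \end{proposition}

\section{Subspaces of small codimension}

In this section we prove two statements of linear algebra over the extension $M/K$. Fix a nonzero $K$-linear map $\lambda \colon M \rightarrow K$. The pairing $(a,b) \mapsto \lambda(ab)$ on $M$ is nondegenerate.

We will use the following observation, for $M$ and for its subfields containing $K$: if $A$ and $B$ are subspaces of a finite extension $H$ of $K$ with $\dim A + \dim B > \dim H$, then $AB = H$. Indeed, a nonzero functional vanishing on $AB$ would give a nondegenerate pairing on $H$ for which $A$ and $B$ are orthogonal.

\begin{proposition} \label{first} Let $W$ be an $M$-vector space of dimension $2l$ with a nondegenerate alternating form $\omega$. Let $G \subset W$ be a $K$-subspace of dimension $l \cdot 2^{n-1} - m$, where $m < \kappa(q)$. Suppose that
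\begin{equation*} \lambda(u\,\omega(\xi,\eta)) = 0 \qquad \text{for all } u \in U \text{ and } \xi,\eta \in G. \end{equation*}
Then $\omega$ vanishes on $G \times G$.
\begin{proof} Suppose not, and choose $g \in G$ such that the subspace $B = \omega(g,G)$ of $M$ is nonzero. Let $A = \lbrace a \in M \;|\; ag \in G \rbrace$, and let $G'$ be the image of $G \cap g^\perp$ in $g^\perp/Mg$. Then
\begin{equation*} \dim G = \dim A + \dim B + \dim G'. \end{equation*}
Since $1 \in U$, the subspace $G'$ is totally isotropic for the nondegenerate form induced by $\lambda \circ \omega$ on $g^\perp/Mg$. Thus $\dim G' \leq (l-1)2^{n-1}$.

Applying the hypothesis with $\xi = ag$ shows that $AU$ and $B$ are orthogonal with respect to $\lambda$. In particular $AU \neq M$, and as $1 \in A$ we get
\begin{equation*} \dim B \leq 2^{n-1} - \dim AU \leq 2^{n-1} - \dim A - \kappa(q). \end{equation*}
Therefore $\dim G \leq l \cdot 2^{n-1} - \kappa(q)$, which is a contradiction. \end{proof} \end{proposition}

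For $z = (z_0,\ldots,z_d) \in K^D$, write $\overline{\alpha}(z) = \sum z_i\overline{\alpha}_i \in U$. The constant $\frac{8}{3}$ has its origin in the next statement.

\begin{proposition} \label{second} Let $P$ be a finite dimensional $M$-vector space, and let $G \subset P$ be a $K$-subspace of codimension $m$. Let $E_0,\ldots,E_d \colon P \times P \rightarrow M$ be $M$-bilinear maps with $E_0 = 0$, and suppose that
\begin{equation*} \lambda\Big(\overline{\alpha}(z)\sum_i z_iE_i(\xi,\eta)\Big) = 0 \qquad \text{for all } z \in K^D \text{ and } \xi,\eta \in G. \end{equation*}
Assume either that $m < \frac{1}{2}\dim M$, or that $U = M$ and $m < \frac{3}{4}\dim M$. Then $E_i = 0$ for all $i$.
\begin{proof} Since $m < \dim M$, the subspace $G$ spans $P$ over $M$. It is therefore enough to fix $\xi,\eta \in G$ and to prove that the linear map $e(z) = \sum z_iE_i(\xi,\eta)$ is zero. The subspaces
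\begin{equation*} A = \lbrace a \in M \;|\; a\xi \in G \rbrace \qquad \text{and} \qquad B = \lbrace b \in M \;|\; b\eta \in G \rbrace \end{equation*}
contain $1$ and have codimension $\leq m$ in $M$. By bilinearity, for all $c \in AB$ we have
\begin{equation} \label{quad} \lambda(c\,\overline{\alpha}(z)e(z)) = 0, \end{equation}
and hence, by polarisation,
\begin{equation} \label{polar} \lambda(c\,\overline{\alpha}(z)e(z')) = \lambda(c\,\overline{\alpha}(z')e(z)). \end{equation}
For $z' = (1,0,\ldots,0)$ this reads
\begin{equation} \label{lin} \lambda(c\,e(z)) = 0. \end{equation}
If $m < \frac{1}{2}\dim M$, then $AB = M$, and \eqref{lin} gives $e = 0$.

Now suppose that $U = M$ and $m < \frac{3}{4}\dim M$. By \eqref{polar} with $c = 1$, the map $e$ vanishes on the kernel of $\overline{\alpha}$. So $e = f \circ \overline{\alpha}$ for a $K$-linear map $f \colon M \rightarrow M$ with $f(1) = 0$. For $c \in AB$ and $\beta,\gamma \in M$, two applications of \eqref{polar} give
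\begin{equation*} \lambda(\gamma f(c\beta)) = \lambda(c\beta f(\gamma)) = \lambda(c\gamma f(\beta)). \end{equation*}
Hence $f(c\beta) = cf(\beta)$, and $f$ is linear over the subfield $H$ generated by $AB$. In particular, $f$ vanishes on $H$.

The field $H$ contains $A$ and $B$, whose dimensions exceed $\frac{1}{4}\dim M$. Since $[M:H]$ is a power of 2, either $H = M$, and we are done, or $M = H \oplus H\theta$ for some $\theta$. In the latter case $\dim A + \dim B > \dim H$, so that $AB = H$. Equations \eqref{quad} and \eqref{lin} then say that $\lambda$ vanishes on $H\theta f(\theta)$ and on $Hf(\theta)$, and hence on $Mf(\theta)$. Therefore $f(\theta) = 0$, and $f = 0$. \end{proof} \end{proposition}

\section{Lagrangian subspaces and the descent theorem}

In this section we prove parts (1) and (2) of Theorem \ref{main}.

\begin{definition} An integer $m \geq 0$ is \emph{admissible} for $q$ if one of the following conditions holds:
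\begin{enumerate}
\item[$\mathrm{(1)}$] $q$ is not a quasi-Pfister neighbour, $m < \kappa(q)$ and $m < 2^{n-2}$.
\item[$\mathrm{(2)}$] $q$ is a quasi-Pfister neighbour and $m < 3 \cdot 2^{n-3}$.
\end{enumerate} \end{definition}

By Lemma \ref{stabiliser}, an admissible integer satisfies the numerical hypotheses of Propositions \ref{first} and \ref{second}. It also satisfies $m < \dim U \leq 2^{n-1}$.

Fix a nonzero $F$-linear map $\ell \colon N \rightarrow F$. We use the same letter for its scalar extensions. The pairing $(r,r') \mapsto \ell(rr')$ on $R$ is nondegenerate, so the formula $\lambda(\overline{r}) = \ell(xr)$ defines a nonzero $K$-linear map $\lambda \colon M \rightarrow K$.

\begin{theorem} \label{lagrangian} Let $V$ be an $N$-vector space of dimension $2l$ with a nondegenerate alternating form $\omega$, and let $\Gamma \subset V$ be an $F$-subspace which is totally isotropic for $\ell \circ \omega$. Suppose that
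\begin{equation*} \dim_K(\Gamma_K \cap xV_K) = l \cdot 2^{n-1} - m, \end{equation*}
where $m$ is admissible. Then there is an $N$-subspace $\Lambda \subset V$, Lagrangian for $\omega$, such that $\Gamma \cap \Lambda$ has codimension $\leq m$ in $\Lambda$ over $F$.
\begin{proof} Let $G = \lbrace \overline{\xi} \in \overline{V} \;|\; x\xi \in \Gamma_K \rbrace$. This is a $K$-subspace of $\overline{V}$ of dimension $l \cdot 2^{n-1} - m$.

We begin by recording two consequences of the fact that $\Gamma$ is defined over $F$. Let $z_0,\ldots,z_d$ be variables, and consider the graded local ring
\begin{equation*} S = K[z_0,\ldots,z_d]\big/\big((q(z)) + (z_0,\ldots,z_d)^3\big). \end{equation*}
Since $q(y+z) = q(y) + q(z)$, there is an $F$-algebra homomorphism $\tau \colon K \rightarrow S$ with $\tau(y_i) = y_i + z_i$. Modulo terms of degree 2, it is given by $\tau(f) = f + \sum z_i\partial_if$. We extend $\tau$ to $R$ and $V_K$, so that $\tau(x) = x + \alpha(z)$, where $\alpha(z) = \sum z_i\alpha_i$.

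Let $\xi,\eta \in V_K$ be such that $x\xi$ and $x\eta$ lie in $\Gamma_K$. Both $x\xi$ and $\tau(x\eta)$ belong to $\Gamma \otimes_F S$. Using $x^2 = 0$, we obtain
\begin{equation*} 0 = \ell\big(\omega(x\xi,\tau(x\eta))\big) = \ell\Big(x\,\alpha(z)\,\omega\big(\xi,\eta + \sum_i z_i\partial_i\eta\big)\Big) \end{equation*}
in $S$. The components of degrees 1 and 2 give the following relations between polynomials in $z$:
\begin{align}
\lambda\big(\overline{\alpha}(z)\,\omega(\overline{\xi},\overline{\eta})\big) &= 0, \label{order1}\\
\lambda\Big(\overline{\alpha}(z)\sum_i z_i\,\overline{\omega(\xi,\partial_i\eta)}\Big) &\in K \cdot q(z). \label{order2}
\end{align}

By \eqref{order1} and Proposition \ref{first}, the $M$-span $P$ of $G$ is totally isotropic for $\omega$. Since $m < 2^{n-1}$, its dimension over $M$ is $l$. So $P$ is Lagrangian, and $G$ has codimension $m$ in $P$. Let $\Lambda' \subset V_{K'}$ correspond to $P$ under the bijection $V_{K'} \rightarrow \overline{V}$. It is a Lagrangian $N'$-subspace.

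Next we show that $\Lambda'$ is stable under the $\partial_i$. For $\xi,\eta \in \Lambda'$, put
\begin{equation*} E_i(\overline{\xi},\overline{\eta}) = \overline{\omega(\xi,\partial_i\eta)}. \end{equation*}
Because $\omega$ vanishes on $\Lambda' \times \Lambda'$, the Leibniz rule shows that each $E_i$ is an $M$-bilinear map on $P$. Moreover, $E_0 = 0$, since $\partial_0$ kills $V_{K'}$. For $\xi,\eta \in \Lambda'$ with $\overline{\xi},\overline{\eta} \in G$, the coefficient of $z_0^2$ in the left side of \eqref{order2} is therefore zero. As the corresponding coefficient of $q$ is 1, the left side vanishes identically. Proposition \ref{second} now gives $E_i = 0$ for all $i$. Thus $\partial_i\Lambda'$ is orthogonal to $\Lambda'$, and is therefore contained in $\Lambda'$.

It follows that the $K$-subspace $I = \Gamma_K \cap (\Lambda' \otimes_{K'} K)$ of $V_K$ is stable under all the $\partial_i$. It contains $x\xi$ for every $\xi \in \Lambda'$ with $\overline{\xi} \in G$, so the kernel of the reduction map $I \rightarrow P$ has dimension at least $\dim G$. It also contains $\partial_i(x\xi) = \alpha_i\xi + x\partial_i\xi$, so the image of this map contains $UG$.

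We claim that $UG = P$. If a nonzero $K$-linear functional $\mu$ on $P$ vanished on $UG$, then the functionals $v \mapsto \mu(uv)$ with $u \in U$ would form a space of dimension $\dim U > m$ vanishing on $G$, which is impossible. Consequently
\begin{equation*} \dim_{K'}(\Gamma_{K'} \cap \Lambda') = \dim_K I \geq \dim_K G + \dim_K P = l \cdot 2^n - m. \end{equation*}

Finally, consider the Grassmannian of $F$-subspaces of $V$ of dimension $l \cdot 2^n$. Those subspaces which are stable under $N$, are totally isotropic for $\omega$, and meet $\Gamma$ in dimension $\geq l \cdot 2^n - m$ form a closed subscheme. We have found a $K'$-point of this projective scheme. Since $K'$ is purely transcendental over $F$, there is an $F$-place from $K'$ to $F$, and the point specialises to an $F$-point $\Lambda$. \end{proof} \end{theorem}

\begin{theorem} \label{descent} Let $\fb$ be a bilinear form over $F$. If $m = \dim (\fb_K)_{an}$ is admissible for $q$, then $(\fb_K)_{an}$ is defined over $F$.
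\begin{proof} Choose a finite extension $L \subset F^{1/2}$ of $N$ which contains the support of $t = t(\fb)$, and put $l = [L:N]$. The dual $L^* = \mathrm{Hom}_F(L,F)$ is an $N$-vector space. On $V = L^* \oplus L$, consider the nondegenerate $F$-bilinear pairing
\begin{equation*} \beta\big((\xi,e),(\eta,f)\big) = \xi(f) + \eta(e). \end{equation*}
For $\nu \in N$ we have $\beta(\nu v,w) = \beta(v,\nu w)$ and $\beta(\nu v,v) = 0$. Hence the rule $\ell(\nu\,\omega(v,w)) = \beta(\nu v,w)$ defines a nondegenerate alternating $N$-bilinear form $\omega$ on $V$. The graph of a linear map $L^* \rightarrow L$ is totally isotropic for $\beta$ if and only if the map is a symmetric tensor. Let $\Gamma$ be the graph of $t$.

The ring $\overline{L} \simeq L_{K'}$ is a field, and the natural map $L_K \rightarrow K^{1/2}$ kills the nilpotent element $x$. So $\overline{L}$ embeds in $K^{1/2}$, and the reduction $\overline{t} \in \overline{L} \otimes_K \overline{L}$ is $t(\fb_K)$. It has rank $m$ by Proposition \ref{milnor}. The $K$-dual of $\overline{L}$ is the annihilator of $xL_K$ in $L_K^*$, namely $xL_K^*$. Therefore
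\begin{equation*} \Gamma_K \cap xV_K \simeq \lbrace \xi \in xL_K^* \;|\; t(\xi) \in xL_K \rbrace = \ker(\overline{t}), \end{equation*}
and this space has dimension $l \cdot 2^{n-1} - m$.

Let $\Lambda$ be given by Theorem \ref{lagrangian}. The $N$-subspace $\Lambda \cap (0 \oplus L)$ meets $\Gamma$ trivially, so its dimension over $F$ is at most $m < 2^n$. It is therefore zero, and $\Lambda$ is the graph of an $N$-linear map $t'' \colon L^* \rightarrow L$, which is a symmetric tensor. Since $\Gamma \cap \Lambda$ has codimension $\leq m$ in $\Lambda$, the tensor $t' = t + t''$ has rank $\leq m$. By $N$-linearity, $t''$ maps $xL_K^*$ into $xL_K$, so its reduction is zero. Thus $t'$ has image $t(\fb_K)$, and we conclude by Lemma \ref{criterion}. \end{proof} \end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, parts $\mathrm{(1)}$ and $\mathrm{(2)}$] By Remark \ref{separable} we may assume that $q$ is totally singular, and we may scale it so that $a_0 = 1$. By hypothesis, $\fc_K \simeq (\fb_K)_{an}$ for some form $\fb$ over $F$. It suffices to check that $m = \dim \fc$ is admissible. In case (2) this is the definition. In case (1) we have $m < D/2 \leq 2^{n-2}$, and $D/2 \leq \kappa(q)$ by Proposition \ref{kappa}. \end{proof}

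\section{Optimality of the bounds}

To show that a form does not descend, we use the following description of tensors which vanish over $K$. For Witt classes it corresponds to Laghribi's computation of the Witt kernel \cite{Laghribi2}.

\begin{lemma} \label{kernel} Let $\fb$ be a bilinear form over $F$ which becomes metabolic over $K$, and let $L \subset F^{1/2}$ be a finite extension of $N$ containing the support of $t = t(\fb)$. Then $t \colon L^* \rightarrow L$ is $N$-linear. In particular, its support is an $N$-subspace of $L$, and $2^n$ divides $\dim \fb_{an}$.
\begin{proof} As in the proof of Theorem \ref{descent}, the vanishing of $t(\fb_K)$ means that $t$ maps $xL_K^*$ into $xL_K$. So $xtx = 0$ as a map $L_K^* \rightarrow L_K$. Applying $\partial_0\partial_i$ gives $\alpha_it + t\alpha_i = 0$ for all $i$. \end{proof} \end{lemma}

We can now finish the proof of the main result. Suppose that $n \geq 3$, and write $N = F(\alpha,\beta,\gamma,\delta_4,\ldots,\delta_n)$. Let $a,b,c,d_4,\ldots,d_n \in F$ be the squares of these generators, and put
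\begin{equation*} \pi = \form{1,d_4} \otimes \cdots \otimes \form{1,d_n}, \qquad \fb = \pi \otimes \form{1,\,b,\,ab,\,c,\,(a+1)c}. \end{equation*}
For $n = 3$ we take $\pi = \form{1}$. That case belongs to the range of dimensions studied in \cite{LaghribiMukhija}, and we claim no novelty for it.

\begin{proposition} \label{example} The form $(\fb_K)_{an}$ has dimension $\leq 3 \cdot 2^{n-3}$ and is not defined over $F$.
\begin{proof} The products of $1,\beta,\alpha\beta,\gamma,(\alpha+1)\gamma$ with the squarefree monomials in the $\delta_i$ are linearly independent over $F$. So $\fb$ is anisotropic of dimension $5 \cdot 2^{n-3}$, and the support of $t(\fb)$ lies in $N$. The support of $t(\fb_K)$ then lies in $M$, whence $\dim (\fb_K)_{an} \leq 2^{n-1}$.

If $\pi_K$ were isotropic it would be metabolic, and so would $\fb_K$, contrary to Lemma \ref{kernel}. Thus $\pi_K$ is anisotropic, and its nonzero values are similarity factors (see \cite{EKM}, \S 6). Choose $\fe = \form{e_1,\ldots,e_r}$ over $K$, with $r$ odd and minimal, such that $\pi_K \otimes \fe$ is Witt equivalent to $\fb_K$.

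Suppose that $\pi_K \otimes \fe$ is isotropic. Then $\sum e_ip_i = 0$ for some values $p_i$ of $\pi_K$, not all zero. Replacing $e_i$ by $e_ip_i$ whenever $p_i \neq 0$, we may assume that $\fe$ is isotropic. But then $\fe_{an}$ is a diagonalisable form of smaller odd dimension, which contradicts minimality. So $\pi_K \otimes \fe$ is anisotropic, and $r \cdot 2^{n-3} \leq 2^{n-1}$. Since $r$ is odd, we get $r \leq 3$.

Now assume that $(\fb_K)_{an} \simeq \fb'_K$ for a form $\fb'$ over $F$. The form $\varphi = \fb \perp \fb'$ has dimension at most $2^n$ and becomes metabolic over $K$. It is not metabolic over $F$, because $\fb$ is anisotropic and $\dim \fb' < \dim \fb$. By Lemma \ref{kernel}, $\varphi$ is anisotropic of dimension $2^n$, and the support of $t(\varphi)$ is a line over $N$. This line contains 1, so it is $N$.

Identify the underlying space of $\varphi$ with $N$ by means of the map $s$ of \S 2. The isomorphism $N \rightarrow N^*$ given by $\varphi$ is inverse to $t(\varphi)$, and hence $N$-linear. In other words, there is an $F$-linear map $\mu \colon N \rightarrow F$ such that $\varphi(v,w) = \mu(vw)$ for all $v,w \in N$. From the given diagonalisation of $\fb$ we read off
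\begin{equation*} 1 = \varphi(1,1) = \mu(1), \quad 0 = \varphi(\beta,\alpha\beta) = b\,\mu(\alpha), \quad 0 = \varphi(\gamma,(\alpha+1)\gamma) = c\,\mu(\alpha+1). \end{equation*}
These three equations are incompatible. \end{proof} \end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, part $\mathrm{(3)}$] Take $\fc = (\fb_{F(q)})_{an}$. By Proposition \ref{example}, it has dimension at most $3 \cdot 2^{n-3}$ and is not defined over $F$. By part (2), its dimension cannot be smaller. \end{proof}

At the opposite extreme from the quasi-Pfister neighbours are the forms whose norm degree takes its largest possible value $2^{D-1}$. Theorem \ref{descent} is optimal for these as well:

\begin{proposition} \label{generic} Suppose that $D \geq 4$ and that $q$ has norm degree $2^{D-1}$. If $\fb$ is a bilinear form over $F$ with $\dim (\fb_K)_{an} \leq D-3$, then $(\fb_K)_{an}$ is defined over $F$. For $\fb = \form{a_0,\ldots,a_d}$, the form $(\fb_K)_{an}$ has dimension $D-2$ and is not defined over $F$.
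\begin{proof} Here $n = D-1$, and $q$ is not a quasi-Pfister neighbour because $D \leq 2^{D-2}$. Proposition \ref{kappa} gives $\kappa(q) \geq D-2$, and we have $D - 3 < 2^{n-2}$. So every $m \leq D-3$ is admissible, and the first assertion follows from Theorem \ref{descent}.

The form $\fb = \form{a_0,\ldots,a_d}$ is anisotropic over $F$ and isotropic over $K$, so $\dim (\fb_K)_{an} \leq D-2$. If $(\fb_K)_{an} \simeq \fb'_K$ for some $\fb'$ over $F$, then $\fb \perp \fb'$ becomes metabolic over $K$, is not metabolic over $F$, and has dimension at most $2D - 2 < 2^n$. This contradicts Lemma \ref{kernel}. Hence $(\fb_K)_{an}$ is not defined over $F$, and its dimension is $D-2$ by the first assertion. \end{proof} \end{proposition}

\end{document}
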